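# The width of k shortest paths, and network design with bounded detours

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a graph whose vertices can be covered by $k$ shortest paths has pathwidth $O(k\log k)$. This is tight, and the best previous bound was $O(k^3)$. We also show that a cheapest network connecting $p$ terminal pairs within prescribed, polynomially bounded distances can be found in time $n^{O(p\log p)}$, even in directed graphs. The previous bound was $n^{O(p^4)}$, for undirected graphs only. Finally, we answer both complexity questions of Fluschnik on safe bicycle networks. The problem is fixed-parameter tractable in the feedback edge number alone, and W[1]-hard in the feedback vertex number plus $p$.

## 1. Introduction

An instance of **Bounded-Detour Network Design** (BDND) is a directed or undirected $n$-vertex graph $G$ with positive integer lengths $\ell(e)$, nonnegative costs $c(e)$, and $p$ demands $(s_i,t_i,L_i)$. The task is to find a cheapest edge set $F$ with $d_F(s_i,t_i)\le L_i$ for all $i$. The problem is also called *pairwise weighted spanner* or *shallow-light Steiner network*.

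Fluschnik's safe bicycle network problem, SBNBD [1], is the undirected case with $L_i=\lfloor\alpha\, d_G(s_i,t_i)\rfloor$. There, edges of cost zero are called *safe*.

An inclusion-minimal solution is a union of $p$ paths that are shortest within that solution. The underlying structural question is therefore how complicated a union of few shortest paths can be.

### Previous results

**Structure.** Dumas, Foucaud, Perez and Todinca [2] proved that a graph vertex-covered by $k$ shortest paths has pathwidth $O(k3^k)$. Baste et al. [3] obtained $O(k^4)$ when the paths also cover the edges. The best bounds are due to Chen et al. [4]:

- pathwidth $O(k^3)$ when the vertices are covered;
- pathwidth $O(k^2\log k)$ when the edges are covered;
- treewidth $O(k^2)$ in both cases;
- a lower bound of $\Omega(k\log k)$ for all of these.

Recently, Lochet, Ramanujan and Saurabh [5] sketched an $n^{O(k\log k)}$ algorithm for directed disjoint shortest paths. Their sketch implicitly gives a *tree-like* decomposition of width $O(k\log k)$ for a union of $k$ shortest paths.

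**Few demands.** Babay, Dinitz and Zhang [6] solve the undirected unit-length problem in time $n^{O(p^4)}$. They guess the $O(p^2)$ branch vertices of the solution, and a more careful count of the same method gives $n^{O(p^2)}$. The same structure gives polynomial time for undirected distance preservers with fixed $p$ [7].

This method fails in digraphs, where two unique shortest paths can meet arbitrarily often in opposite orders. Without length bounds, the directed problem takes time $n^{O(p)}$ by Feldman and Ruhl [8]. With length bounds, we know of no earlier algorithm that is polynomial for every fixed $p$.

**Few cycles.** Fluschnik [1] proved that SBNBD is fixed-parameter tractable in $\mathrm{fes}+p$, where fes is the feedback edge number. He asked whether fes alone suffices, and whether $\mathrm{fvs}+p$ suffices, where fvs is the feedback vertex number.

### New results

Logarithms are binary, and parameters in asymptotic bounds are at least 2. Running times omit a factor polynomial in the input length.

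**Theorem 1.** An unweighted undirected graph whose vertices are covered by $k$ shortest paths has pathwidth $O(k\log k)$. The same holds for a union of $k$ shortest paths in an undirected graph with positive integer lengths.

With the lower bound of [4], all four extremal problems (treewidth or pathwidth, vertices or edges covered) have the answer $\Theta(k\log k)$.

**Theorem 2.** In directed or undirected graphs, one can compute:

- (a) an optimal BDND solution in time $(nL)^{O(p\log p)}$, where $L=\max_i L_i$;
- (b) for $0<\varepsilon\le1$, a set $F$ of cost at most the optimum with all $d_F(s_i,t_i)\le(1+\varepsilon)L_i$, in time $(n/\varepsilon)^{O(p\log p)}$;
- (c) a cheapest distance preserver, meaning $L_i=d_G(s_i,t_i)$, in time $n^{O(p\log p)}$;
- (d) a set $F$ minimizing $c(F)+\sum_i\omega_i\,d_F(s_i,t_i)$ for given $\omega_i>0$, in time $n^{O(p\log p)}$.

Parts (b)–(d) allow binary-encoded lengths. On undirected graphs excluding a fixed minor, all exponents improve to $O(p)$.

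Part (d) is multicommodity fixed-charge network design. The dependence on $L$ in (a) cannot be removed unless P = NP, since the problem is weakly NP-hard for $p=1$ [1].

**Theorem 3.** Undirected BDND, and hence SBNBD, can be solved in time $2^{O(\mathrm{fes}\log \mathrm{fes})}$, for any number of demands and binary-encoded lengths and costs.

**Theorem 4.**

- (a) SBNBD is W[1]-hard parameterized by vertex cover number plus $p$, and hence by $\mathrm{fvs}+p$, even with unary lengths and costs.
- (b) Binary constraint satisfaction with $m$ constraints, over an arbitrary domain, reduces in polynomial time to SBNBD with unit lengths, $\alpha=1$ and $p=O(m/\log m)$.

By (b), an exponent $o(p\log p)$ in Theorem 2(a) would give an exponent $o(m)$ for all binary constraint satisfaction problems with $m$ constraints.

The proofs of the four theorems can be read independently.

## 2. The tight pathwidth bound

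Let $G$ be unweighted and vertex-covered by $k$ shortest paths, the *covering paths*. We may assume that $G$ is connected. Distances $d$, balls $B(x,t)$ and spheres are always taken in $G$.

We first find polynomially many vertices whose deletion leaves pathwidth $O(k)$. We then show that putting them back costs only $O(k\log k)$.

Baste et al. [3] found such a deletion set when the edges are covered, and we borrow their idea of rerouting paths through a fixed covering path. Chen et al. [4] put a deletion set back using balanced separators. This loses a logarithmic factor over the treewidth, a loss that Lemma 6 avoids.

### 2.1 A polynomial deletion set

**Lemma 5.** There is a set $X$ of $O(k^7)$ vertices with $\mathrm{pw}(G-X)<2k$.

*Proof.* Fix a covering path $P$. We find a set $X_P$ of size $O(k^6)$ such that every component of $G-X_P$ meeting $P$ has pathwidth less than $2k$. Then $X=\bigcup_P X_P$ works, because every component of $G-X$ meets some covering path.

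The *level* $f(v)$ is the distance from the first vertex of $P$ to $v$. We have $|f(u)-f(v)|\le d(u,v)$, with equality for $u,v\in P$.

**Cores and tails.** Call a subpath $Q[x,y]$ of a covering path $Q$ *tied* if some $z\in P$ satisfies
$$d(x,z)+d(z,y)\le d(x,y)+4k .$$
Any subpath of $Q$ containing a tied subpath is tied.

Suppose $Q$ is tied. Let $a$ be the last vertex of its shortest tied prefix, and let $b$ be the first vertex of its shortest tied suffix. The *core* of $Q$ is $Q[a,b]$ if $a$ precedes $b$, and the single vertex $a$ otherwise. The at most two remaining subpaths of $Q$ are *tails*. If $Q$ is not tied, all of $Q$ is a tail.

No subpath of a tail is tied, and the core of $P$ is $P$ itself.

**Cores are almost monotone.** Suppose $Q$ runs from $x$ to $y$, and $a$ precedes $b$. Let $z,z'\in P$ witness that $Q[x,a]$ and $Q[b,y]$ are tied. Then
$$\begin{aligned}
&d(x,z)+d(z,a)+d(a,b)+d(b,z')+d(z',y)\\
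&\qquad\le d(x,y)+8k\le d(x,z)+|f(z)-f(z')|+d(z',y)+8k .
\end{aligned}$$
Also $|f(z)-f(z')|\le d(z,a)+|f(a)-f(b)|+d(b,z')$. Together these give
$$d(a,b)\le |f(a)-f(b)|+8k.$$

Orient each core from its lower end to its higher end. Then all but at most $8k$ of its edges raise the level by one. Call the exceptions *bad*.

Call a level *critical* if it contains an end of a core or an end of a bad edge. There are $O(k^2)$ critical levels. A core uses a bad edge between any two visits to the same level, so it has at most $8k+1$ vertices on each level. Hence the set $X_0$ of core vertices on critical levels has size $O(k^4)$.

A *slab* is a maximal interval of noncritical levels. At a core vertex in a slab, both incident core edges exist and go up. So a core that meets a slab traverses all of it upwards, and cannot come back down. It therefore meets the slab in one path, its *strand*, with exactly one vertex on each level. Each slab has at most $k$ strands.

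**Separating $P$ from the vertices outside the cores.** Let $Z$ be the set of vertices on no core. Each of them lies on a tail. We claim that $G-X_0$ has only $O(k^6)$ vertex-disjoint paths from $P$ to $Z$.

Take such a family, and cut each path just before its first vertex in $Z$. Call the resulting paths *links*. A link consists of core vertices in a single slab. It starts on $P$ and ends on some strand $S$, at a neighbour of some tail $R$. There are $O(k^4)$ choices for the slab, $S$ and $R$. It suffices to show that fewer than $2k^2$ links share the same choice.

Suppose $2k^2$ do. Each level of the slab meets at most $k$ links, and the levels met by a link form an interval. An interval graph with clique number at most $k$ is $k$-colourable. So there are links $K_1,\dots,K_{2k}$ occupying disjoint, increasing intervals of levels. Let $u_i\in S$ be the last vertex of $K_i$.

Consider walks from $u_1$ that move upwards along strands and may *switch* strands, either at a common vertex or along one edge. The length of such a walk is at most its gain in level plus twice its number of switches.

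Let $A_i$ be the set of strands reachable with at most $i-1$ switches, at a level no higher than the top of $K_i$. Then $S\in A_1\subseteq A_2\subseteq\cdots$.

Suppose the strand of $P$ is not in $A_i$. The link $K_{i+1}$ joins $S$ to $P$, and all its vertices lie on strands. So it contains two equal or adjacent vertices, one on a strand in $A_i$ and the other on a strand outside $A_i$. We can move up to the first and switch. Thus $A_{i+1}\ne A_i$.

It follows that $A_k$ contains the strand of $P$. That is, we reach some $z\in P$, no higher than the top of $K_k$, with at most $k-1$ switches. By the same argument, $K_{k+1},\dots,K_{2k-1}$ take us from $z$ back to $S$ with at most $k-1$ further switches. We then move up to $u_{2k}$. Therefore
$$d(u_1,z)+d(z,u_{2k})\le f(u_{2k})-f(u_1)+4(k-1).$$

Let $x,y\in R$ be neighbours of $u_1,u_{2k}$, respectively. Since $f(u_{2k})-f(u_1)\le d(x,y)+2$, we obtain
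$$d(x,z)+d(z,y)\le d(x,y)+4k.$$
So the tail $R$ has a tied subpath, a contradiction. This proves the claim.

By Menger's theorem, some $X_P\supseteq X_0$ of size $O(k^6)$ separates $P$ from $Z$. A component of $G-X_P$ meeting $P$ consists of core vertices on noncritical levels, so it has at most $k$ vertices per level. Taking pairs of consecutive levels as bags gives width less than $2k$. ∎

### 2.2 Putting the deletion set back

**Lemma 6.** For every $X\subseteq V(G)$,
$$\mathrm{pw}(G)\le \mathrm{pw}(G-X)+O\big(k\log k+k\log(|X|+1)\big).$$

The idea is that a cheap separator halves $X$, while an expensive one is needed only where it halves the number of paths.

*Proof.* For $U\subseteq V(G)$, let $j=j(U)$ be the number of covering paths meeting $U$, and let $m=m(U)=|X\cap U|$. A shortest path has at most $2t+1$ vertices in a ball of radius $t$. Hence
$$|U\cap B(x,t)|\le(2t+1)j. \tag{1}$$
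So for every vertex $x$ and integer $t\ge1$, some sphere about $x$ with radius in $(t,2t]$ contains at most $5j$ vertices of $U$. Call these vertices a *thin sphere*.

**Claim.** There is an absolute constant $C$ with the following property. If $m\ge1$, there are $D_1,D_2\subseteq U$ with $|D_1|\le Cj$ and $|D_2|\le Cj\log k$ such that each component $K$ of $G[U]-D_1$ satisfies one of:

1. $m(K)\le m/2$;
2. every component of $K-D_2$ meets at most $j/2$ covering paths.

*Proof of the claim.* Let $r$ be the least integer for which some ball $B(v,r)$ contains more than $m/2$ vertices of $X\cap U$. If $r<14$, take $D_1=U\cap B(v,r)$ and $D_2=\emptyset$.

Otherwise put $\delta=2\lfloor r/14\rfloor$. Then $\delta\ge2$ and $6\delta<r\le14\delta$. Put into $D_1$ a thin sphere about $v$ with radius in $(r,2r]$. Components outside this sphere satisfy condition 1. The set $U'$ of vertices of $U$ strictly inside it has size at most $(4r+1)j\le57\delta j$.

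Call $x\in U'$ *heavy* if $U\cap B(x,\delta)$ meets more than $j/2$ covering paths. Let $Y$ be a maximal set of heavy vertices at pairwise distance greater than $3\delta$.

Vertices in different balls $B(y,\delta)$, $y\in Y$, are at distance greater than $\delta$ and at most $4r+2\delta\le58\delta$. So a shortest path meets at most 58 of these balls. Double counting gives $|Y|<116$.

For each $y\in Y$, add to $D_1$ a thin sphere about $y$ with radius in $(3\delta,6\delta]$. Now $|D_1|\le580j$. A component containing a heavy vertex lies in some $B(y,6\delta)$. By the minimality of $r$, it satisfies condition 1.

Let $R\subseteq U'$ be the union of the remaining components. It contains no heavy vertex. We split it by region growing [9], with $\gamma=2\ln(5j)/\delta$.

While $R\ne\emptyset$, pick $x\in R$ and write $a_t=|R\cap B(x,t)|$. Some $t\in\{1,\dots,\delta\}$ satisfies
$$a_t-a_{t-1}\le\gamma a_t.$$
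Indeed, otherwise $a_t>e^\gamma a_{t-1}$ for all these $t$. Then $a_{\delta/2}>\delta/2$ by integrality, and $a_\delta>5j\delta/2\ge(2\delta+1)j$, contradicting (1).

For such a $t$, add to $D_2$ the vertices of $R$ at distance exactly $t$ from $x$, and remove $B(x,t)$ from $R$.

In total, $|D_2|\le\gamma|U'|\le114j\ln(5j)$. Each piece $R\cap B(x,t-1)$ has no edge to a later piece. It meets at most $j/2$ covering paths, since $x$ is not heavy. This proves the claim.

**The induction.** Let $\beta(m)$ be the number of binary digits of $m$, with $\beta(0)=0$. We show by induction on $|U|$ that
$$\mathrm{pw}(G[U])\le \mathrm{pw}(G-X)+Ck\,\beta(m)+4Cj\log k .$$
This is clear if $m=0$. Otherwise apply the claim. Pathwidth is the maximum over components, and restoring a vertex increases it by at most one.

Under condition 1, the inductive bound drops by at least $Ck$, which pays for $D_1$. Under condition 2, it drops by at least $2Cj\log k$, which pays for $D_1$ and $D_2$. Taking $U=V(G)$ finishes the proof. ∎

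**Proof of Theorem 1.** Combine Lemmas 5 and 6. For a weighted union of shortest paths, subdivide every edge into unit edges. The paths remain shortest and cover all vertices, and pathwidth is monotone under taking minors. ∎

## 3. Few demands

### 3.1 Decomposing directed shortest paths

The algorithm needs only a tree-like decomposition, but it needs one in digraphs. As noted above, the general bound in the next proposition is implicit in the sketch of [5]. We give a different, complete proof for arbitrary lengths, using directed region growing [9].

**Proposition 7.** Let $P_1,\dots,P_k$ be shortest paths in a directed or undirected graph with positive lengths. The set of edges they use can be recursively bipartitioned, down to single edges, with the following property. For every set $Z$ that occurs, the paths have in total $O(k\log k)$ maximal subpaths consisting of edges of $Z$. In undirected graphs excluding a fixed minor, the bound is $O(k)$.

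*Proof.* Subdivide every edge at its midpoint, and let $d$ be the distance in the resulting graph. In the undirected case, orient each path from one end to the other.

Let $H$ be the directed multigraph formed by the paths, with a separate copy of an arc for each path using it. Let $\partial(S)$ count the arcs of $H$ with exactly one end in $S$. Every vertex has degree at most $2k$. The numbers of arcs entering and leaving any set differ by at most $k$.

**Claim.** There is $M=O(k\log k)$, with $M\ge k$, such that the following holds. For every probability measure $\mu$ on $V(H)$ giving each vertex mass at most $1/2$, some set $S$ has $1/4\le\mu(S)\le3/4$ and $\partial(S)\le M$.

*Proof of the claim.* It suffices to find an ordered partition into parts of mass at most $1/2$ with $b=O(k\log k)$ *backward* arcs, meaning arcs from a later part to an earlier one. The shortest prefix $S$ of mass at least $1/4$ then has mass at most $3/4$, and $\partial(S)\le2b+k$.

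Write
$$B(v,r)=\{x\in V(H):d(v,x)\le r\text{ and }d(x,v)\le r\}.$$
If no such ball has mass above $1/2$, order the strong components topologically. Otherwise let $r>0$ be least such that some $B(v,r)$ has mass above $1/2$.

*Step 1: isolate a ball.* Consider one path $P_i$. Its subpath $P_i'$ between its first and last visits to $B(v,2r)$ has length at most $4r$. Choose $t\in[r,2r]$ uniformly, and put
$$B^+=\{x:d(v,x)\le t\},\qquad B^-=\{x:d(x,v)\le t\}.$$

An arc of length $\ell$ leaves $B^+$ with probability at most $\ell/r$. It enters $B^-$ with probability at most $\ell/r$. Entries and exits alternate along a path, so $P_i'$ crosses the boundary of each set at most 9 times in expectation.

Outside $P_i'$, at most two arcs of $P_i$ touch $B=B^+\cap B^-$. Hence some $t$ gives $\partial(B)\le20k$. The complement of $B$ has mass below $1/2$ and becomes the last part. The arcs inside $B$ have total length at most $4kr$.

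*Step 2: split the ball.* Start with $R=B$. While $\mu(R)>1/2$, the minimality of $r$ gives $x,y\in R$ with $d(x,y)\ge r$. Let $d_R$ be the distance in $H[R]$. The sets
$$\{z\in R:d_R(x,z)<r/2\}\quad\text{and}\quad\{z\in R:d_R(z,y)<r/2\}$$
are disjoint, so one of them has mass at most $1/2$. Assume it is the first. The other case is symmetric, with arcs and order reversed.

For $0\le t<r/2$, let $S_t=\{z\in R:d_R(x,z)\le t\}$. Let $a(t)$ count the arcs from $S_t$ to $R\setminus S_t$, and put $A(t)=\int_0^t a$. Then $A(t)$ is at most the total length of the arcs of $H[R]$ that start in $S_t$. In particular, $A(t)\le4kr$.

Put $\gamma=4\ln(17k)/r$. Some $t<r/2$ satisfies $a(t)\le\gamma A(t)$. Otherwise $a\ge1$ throughout, so $A(r/4)\ge r/4$. Integrating $(\ln A)'>\gamma$ then gives $A(r/2)\ge17kr/4$, a contradiction.

Remove this $S_t$ from $R$, and make it a part placed immediately after what remains of $R$. This creates $a(t)$ backward arcs. Charge them, at rate $\gamma$ per unit length, to the arcs of $H[R]$ that start in $S_t$.

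No arc is charged twice. When the process stops, the remaining $R$ is itself a part. Thus $b\le20k+16k\ln(17k)$, proving the claim.

*Excluded minors.* Klein, Plotkin and Rao [10] proved the following. For every $\Delta>0$, an edge-weighted undirected graph excluding a fixed minor has a random partition into parts of diameter at most $\Delta$, measured in the whole graph, that cuts each edge $e$ with probability $O(\ell(e)/\Delta)$.

Use this in place of Step 2, with $\Delta=r/2$. Every part has mass at most $1/2$, and $O(k)$ arcs inside $B$ are cut in expectation. So $M=O(k)$ in this case.

**The recursion.** We recursively bipartition $V(H)$, maintaining $\partial(U)\le4M+2k$ for every set $U$.

If $\partial(U)\le4M$, split off one vertex. Otherwise let $\mu(x)$ be the fraction of the boundary arcs of $U$ whose end in $U$ is $x$. Then $\mu(x)\le 2k/(4M)\le1/2$. Take $S$ from the claim. Both $U\cap S$ and $U\setminus S$ are nonempty, and each has boundary at most $\frac34\partial(U)+M\le\partial(U)$.

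Restrict this hierarchy to the midpoints. This gives a hierarchy on the original edges. Between two maximal runs of midpoints in $U$, a path must enter $U$. So the set of edges corresponding to $U$ contains at most $\partial(U)+k\le4M+3k$ maximal subpaths. ∎

### 3.2 Proof of Theorem 2

After discarding trivial pairs and merging repeated ones, we have $p\le n^2$. Let $w$ be the bound of Proposition 7 for $k=p$.

All four parts use one dynamic program. It takes, for each demand $i$:

- a nonnegative integer *size* $\sigma_i$ for each edge traversal, possibly depending on the direction;
- an integer size limit $\Lambda_i$;
- a nonnegative *price* $\pi_i$ for each edge traversal.

Put $\Lambda=1+\max_i\Lambda_i$. A *token* $(i,a,b,\lambda)$, with $0\le\lambda\le\Lambda_i$, stands for an $a$–$b$ walk of $\sigma_i$-size $\lambda$. A *state* is a multiset of at most $w$ tokens. We derive states, with values, by two rules.

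1. Choose an edge $e$. Any state whose tokens all describe single traversals of $e$ may be derived. Its value is $c(e)$ plus the prices of those traversals.
2. Take the multiset union of two derived states. Any number of times, replace tokens $(i,a,b,\lambda)$ and $(i,b,b',\lambda')$ by $(i,a,b',\lambda+\lambda')$. If the result is a state, it may be derived, with the sum of the two values.

A *final* state consists of one token $(i,s_i,t_i,\lambda_i)$ for each $i$.

For $h=1,\dots,|E(G)|$, compute the least value of each state over derivations that use rule 1 at most $h$ times. Output the set $F$ of edges used in a best derivation of a final state. There are $(n\Lambda)^{O(w)}$ states, and $w^{O(w)}$ ways to apply rule 2 to a pair of states. So the running time is $(n\Lambda)^{O(w)}$.

**Soundness.** By induction on the derivation, $F$ contains $s_i$–$t_i$ walks $W_i$ with $\sigma_i(W_i)\le\Lambda_i$, and $c(F)+\sum_i\pi_i(W_i)$ is at most the computed value.

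**Completeness.** Let $F^*$ be an optimal solution. Let $P_i$ be an $\ell$-shortest $s_i$–$t_i$ path in $(V,F^*)$, and suppose that $\sigma_i(P_i)\le\Lambda_i$ for all $i$.

Apply Proposition 7 in $(V,F^*)$. For each set $Z$ of the hierarchy, the maximal subpaths in $Z$ form a state. Single edges are handled by rule 1, and each bipartition by rule 2. Every edge is paid for once. So the computed value is at most $c(F^*)+\sum_i\pi_i(P_i)$.

**Choice of parameters.** Prices are zero in (a)–(c). In each case the assumption $\sigma_i(P_i)\le\Lambda_i$ holds.

- (a) Take $\sigma_i=\ell$ and $\Lambda_i=L_i$.
- (b) Take $\sigma_i(e)=\lfloor n\ell(e)/(\varepsilon L_i)\rfloor$ and $\Lambda_i=\lfloor n/\varepsilon\rfloor$. A simple $s_i$–$t_i$ path contained in $W_i$ has length at most $(\varepsilon L_i/n)(\Lambda_i+n)\le(1+\varepsilon)L_i$.
- (c) Give a traversal $a\to b$ size 0 if $d_G(s_i,b)=d_G(s_i,a)+\ell(ab)$, and size 1 otherwise. Take $\Lambda_i=0$.
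- (d) Take $\sigma_i=0$, $\Lambda_i=0$ and $\pi_i=\omega_i\ell$. ∎

## 4. Few cycles

We reduce to an optimization problem with few variables over large ordered domains. We solve that problem by the merging method of Guillemot and Marx [11], later developed into twin-width [12]. Threshold clauses were combined with twin-width in [13].

**Lemma 8.** Consider variables $x_1,\dots,x_q\in\{1,\dots,n\}$ with arbitrary cost tables $g_i$, where the value $\infty$ is allowed. Each constraint is a disjunction of two literals on distinct variables, each literal having the form $x_i\le a$ or $x_i\ge a$. A satisfying assignment minimizing $\sum_i g_i(x_i)$ can be found in time $2^{O(q\log q)}$.

*Proof.* For each pair of variables, group the clauses by the directions of their two inequalities. This gives four relations on $\{1,\dots,n\}^2$. After reversing axes as needed, each relation is downward closed.

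The *frontier* of a relation consists of its satisfying points that have a violating grid neighbour. No frontier point exceeds another in both coordinates. So if the axes are partitioned into $s$ and $t$ intervals, the frontier meets at most one cell on each diagonal, and hence fewer than $s+t$ cells. On every other cell the relation is constant.

**A merge sequence.** We maintain a partition of each variable's domain into intervals, starting with singletons. Two intervals of different variables *touch* if their cell meets one of the four frontiers. They are joined by a *red edge* if one of the four relations is nonconstant on their cell. Intervals joined by a red edge touch.

If there are $N$ intervals in total, at most $4qN$ pairs touch. When $N\ge2q$, there are $N-q\ge N/2$ pairs of consecutive intervals. The sum of their degrees in the touching graph, over all these pairs, is at most $16qN$. So some consecutive pair has total degree at most $32q$, and we merge it. When $N<2q$, we merge any consecutive pair.

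The merged interval touches at most $32q$ others, and no other interval's degree increases. Thus every interval that is not a singleton has red degree at most $32q$. A singleton has red degree at most $4q$, because with one coordinate fixed, each relation changes value at most once.

After fewer than $qn$ merges, each domain is a single interval.

**The dynamic program.** A *box* is a set of current intervals from distinct variables. Its *value* is the least cost of assigning these variables within these intervals while satisfying all clauses among them. We store the values of the boxes that induce connected red graphs. Initially these are the single intervals.

The stored values determine the value of any box, since all relations between different red components of the box are constant. If one of these relations is false, the value is $\infty$. Otherwise it is the sum of the values of the components.

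Suppose $I'$ and $I''$ merge into $I$. Boxes avoiding $I$ keep their values and their red graphs. The value of a box containing $I$ is the smaller of the two values obtained by substituting $I'$ or $I''$ for $I$. Both are available from the previous step.

Every connected box containing $I$ is the vertex set of a red walk from $I$ of length less than $2q$. So only $2^{O(q\log q)}$ boxes need updating. At the end we evaluate the box of all full domains. ∎

**Proof of Theorem 3.** We treat components separately, rejecting if a demand joins two of them. A demand with equal endpoints is discarded if its bound is nonnegative. Otherwise the instance is infeasible.

Suppose $x$ is a leaf with neighbour $y$. If some demand ends at $x$, buy $xy$, move all such endpoints to $y$, and subtract $\ell(xy)$ from the corresponding bounds. Then delete $x$. Repeating this, we either solve the instance or reach minimum degree at least two.

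Call the vertices of degree at least three *junctions*. If the graph is a cycle, choose one junction arbitrarily. The edges split into *roads*: paths or cycles between junctions with no junction inside. Since $\sum_v(\deg v-2)=2\,\mathrm{fes}-2$, there are at most $3\,\mathrm{fes}$ roads.

Guess which roads are bought completely, and call the others *broken*. Let $G_0$ consist of all junctions and all complete roads.

Consider a broken road $v_0,\dots,v_m$ with edges $e_h=v_{h-1}v_h$. Let $e_a$ and $e_b$ be its first and last unbought edges. An inner vertex $v_h$ can *exit left*, to $v_0$, exactly when $h<a$. It can *exit right*, to $v_m$, exactly when $h\ge b$.

No path of the solution traverses a whole broken road. So a demand can be served in only two ways:

- *directly*, between two inner vertices of one broken road;
- *via $G_0$*, where each terminal outside $G_0$ exits its road and the remaining trip is a shortest path of $G_0$.

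Demands with both terminals in $G_0$ are checked at once. Call a demand *crossing* if its terminals are inner vertices of two different broken roads. Every other demand depends on just one broken road, and we call it *local* to that road.

For each broken road, introduce the variable $x=a$. A terminal $v_h$ of a crossing demand must exit, so we require that it does not satisfy $a\le h<b$. Under this requirement, it exits left exactly when $x\ge h+1$, and right exactly when $x\le h$.

Each crossing demand has four combinations of exits, and the resulting lengths are known. For each combination that is too long, add the clause forbidding it. These clauses have the form required in Lemma 8.

Let $g(a)$ be the least cost of a subset of the road that has first unbought edge $e_a$, meets the requirement above, and serves all local demands. To compute it, try each permitted $b\ge a$:

1. Buy all edges before $e_a$ and after $e_b$.
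2. Every local demand not now served via $G_0$ must be served directly. Check that its direct route exists, is short enough, and avoids $e_a$ and $e_b$.
3. Buy the union of these direct routes.

All these purchases are forced, so this computes $g(a)$ in polynomial time.

Lemma 8 now finds the optimum for each of the at most $2^{3\,\mathrm{fes}}$ guesses. ∎

## 5. The two reductions

### Proof of Theorem 4(a)

We reduce from Multicoloured Biclique, which is W[1]-hard in $r$ (see [7]). The input is a bipartite graph with $r$ left classes and $r$ right classes, each identified with $\{0,\dots,N-1\}$. We must choose one vertex per class so that all chosen left–right pairs are adjacent.

Form a *skeleton* by taking $K_{r,r}$ on the classes and attaching a pendant edge $uu^*$ to each class $u$. It has $s=r^2+2r$ edges. Give each skeleton edge a set of *offsets*:

- a left pendant edge has offsets $0,1,\dots,N-1$;
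- a right pendant edge has offsets $0,N,\dots,(N-1)N$;
- an edge $uv$, with $u$ on the left, has offset $-(a+Nb)$ for each adjacent pair $a\in u$, $b\in v$.

Put $D=10N^2$ and $K=2(s+1)rN^2$. Let $m_e=r$ for pendant edges and $m_e=1$ otherwise.

Replace each skeleton edge $e$ by one two-edge path, called an *option*, for each offset $x$. The option has total length $D+x$. One of its edges is safe, and the other costs $K-m_ex$. The budget is $sK$.

For each left class $u$ and right class $v$, make $\{u^*,v^*\}$ a terminal pair. Also add an edge $u^*v^*$ of length $D$ and cost $sK+1$. Set $\alpha=3$.

Every option is longer than $0.9D$. So each terminal pair has distance $D$ and length bound $3D$. The added edges are unaffordable, and four options are too long. Hence the pair $\{u^*,v^*\}$ must be routed along $u^*uvv^*$.

A solution therefore buys at least one option for each skeleton edge. It buys exactly one, because $s+1$ options cost more than $(s+1)(K-rN^2)>sK$.

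Let $x_e$ be the chosen offsets. The length bounds say that
$$x_{uu^*}+x_{uv}+x_{vv^*}\le0\qquad\text{for all left }u\text{ and right }v.$$
The left sides sum to $\sum_e m_ex_e$, and the budget says that this sum is nonnegative. So a choice is feasible exactly when all these inequalities are equalities. That holds exactly when the pendant offsets describe a multicoloured biclique and the other offsets describe its edges.

The $4r$ skeleton vertices form a vertex cover, $p=r^2$, and all numbers are polynomially bounded. ∎

### Proof of Theorem 4(b)

We combine the selection gadget of [1] with the large-girth idea behind the lower bound of [4]. Each demand will check $\Theta(\log m)$ constraints.

Replace each variable by a path of copies joined by equality constraints, with one copy per occurrence. This at most triples $m$. The constraint graph $J$ is now simple and has maximum degree at most three. We may assume that it has no isolated vertex and that each constraint allows some pair of values.

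Attach a pendant vertex $v^*$ to each $v\in V(J)$, obtaining $\Gamma_0$. Each edge $uv$ of $J$ gives a *segment* $u^*uvv^*$, which is the unique shortest path between its ends. Orient the segments arbitrarily.

**Chaining the segments.** Put $g=\lfloor\frac12\log_3m\rfloor$ and $t=\lfloor g/8\rfloor$. If $t=0$, then $m$ is bounded and each segment forms its own chain.

Otherwise, greedily form chains of $t$ segments. To extend a chain, choose an unused segment whose first vertex is at distance greater than $g$, in the current graph, from the last vertex of the chain. Join these two vertices by a new edge, a *connector*.

Degrees stay at most four, so a ball of radius $g$ has fewer than $2\cdot3^g$ vertices. Each vertex starts at most three segments. Thus extension is possible whenever more than $6\sqrt m$ segments are unused. When it fails, end the current chain and make each unused segment its own chain. The number of chains is at most
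$$m/t+6\sqrt m+1=O(m/\log m).$$

**Chains are unique shortest paths.** In the final graph $\Gamma$, every cycle containing a connector is longer than $g$. To see this, consider the connector on the cycle that was added last.

A chain $P$ has length less than $g/2$ and uses each of its connectors once, so it is a path. Let $Q$ be a path with the same ends and no greater length. Then $P\cup Q$ has at most $g$ edges, so every connector in it is a bridge of $P\cup Q$. Thus $P$ and $Q$ use the same connectors, in the same order and direction. Elsewhere $Q$ runs in $\Gamma_0$, where segments are unique shortest paths. Hence $Q=P$.

**The instance.** In $\Gamma$, replace each variable $v$ by one vertex per value. For each constraint, join its allowed pairs of values by safe edges. Join $v^*$ to each value of $v$ by an edge of cost one. Connectors are safe, and all lengths are one. The terminal pairs are the ends of the chains, $\alpha=1$, and the budget is $|V(J)|$.

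Every path in this graph projects to a walk of the same length in $\Gamma$, and every chain has a lift. So the shortest paths between the ends of a chain are exactly its lifts.

A solution must buy an edge from each $v^*$ to a value of $v$. By the budget it buys exactly one, which defines an assignment. All chains have safe lifts exactly when this assignment satisfies every constraint. ∎
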